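\documentclass[10pt]{article}

\usepackage{amsmath, latexsym, amssymb}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Gt}{\Gamma_{\mathbf{t}}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\br}{\langle}
\newcommand{\ke}{\rangle}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Second Quantisation\\ and the Support of the Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
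\maketitle

\begin{abstract}\noindent
A short proof is given of the theorem of M.~Gu\c t\u a and H.~Maassen that
the generalised Brownian motion of a positive definite function $\bt$ on
pair partitions has a functor of second quantisation $\Gt$ if and only if
$\bt$ is multiplicative and $\Gt(\{0\})=\C$. The second condition forces the
support of the vacuum state to be the identity. An operator is then
determined by its action on the vacuum, and the functorial properties are
inherited from the Hilbert space level. No species, broken pair partitions
or Wick products are needed, and the Hilbert spaces may have any dimension.
An example shows that the second condition does not follow from the first.
\end{abstract}

\section{Introduction}

A generalised Brownian motion, in the sense of M.~Bo\.zejko and R.~Speicher
\cite{BS96}, is a family of non-commuting variables $\om(f)$, indexed by a
real Hilbert space, whose moments are those of a Gaussian family except that
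each pairing carries a weight:
\begin{equation}\label{eq.moments}
\rho(\om(f_1)\dots\om(f_n))=
\sum_{\V\in\mathcal{P}_2(n)}\bt(\V)\prod_{(l,r)\in\V}\br f_l,f_r\ke .
\end{equation}
For the classical \cite{Si}, the free \cite{VDN} and the $q$-deformed
\cite{BKS} weights, contractions between Hilbert spaces induce completely
positive maps between the von Neumann algebras of these variables, in a
functorial way. M.~Gu\c t\u a and H.~Maassen \cite{GM} studied this second
quantisation for general $\bt$. They associate an algebra $\Gt(\K)$ to each
real Hilbert space $\K$. Their main theorem \cite[Theorem 5.16]{GM} says that
these algebras form a functor of white noise precisely when $\bt$ is
multiplicative and the algebra of the zero space, which they write
$\Gt(\emptyset)$, is $\C$.

Their proof, the only one known to us, draws on a description of the Fock
space by tensorial species, on the $^*$-semigroup of broken pair partitions
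and on generalised Wick products. It quantises isometries and coisometries
separately, the latter by power series expansions, and then verifies that the
map obtained for a contraction is independent of the choices made and
respects composition.

We avoid all this by means of one observation: \emph{if $\Gt(\{0\})=\C$, then
the vacuum $\Omega$ is separating}, because the support of an invariant state
is an invariant projection. Consequently the equation
\begin{equation}\label{eq.idea}
\Gt(T)(X)\,\Omega=\F(T\oplus\id)X\Omega,
\end{equation}
in which $\F$ is second quantisation at the Hilbert space level, has at most
one solution $\Gt(T)(X)$. Independence of choices, the composition law and
weak continuity can all be read off from it.

Section \ref{sec.def} contains the definitions and two direct consequences of
the pairing prescription. In Section \ref{sec.vacuum} we show that
$\Gt(\{0\})=\C$ implies both the separating property and multiplicativity. In
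Section \ref{sec.sq} we solve (\ref{eq.idea}) and obtain the theorem,
including the continuity axiom and the case of non-separable spaces, which
are not treated explicitly in \cite{GM}. The last section is not needed for
the proof. It exhibits a multiplicative $\bt$ with $\Gt(\{0\})\neq\C$.

Several ingredients are taken from earlier work. Equations of the form
(\ref{eq.idea}) and the factorisation of a contraction into an isometry and a
coisometry are used in \cite{BKS}. The former also appear in
\cite[Corollary 5.17]{GM}, where the separating property is an additional
hypothesis. Proposition \ref{prop.sa} follows the strategy of
\cite[Lemma 5.9, Proposition 5.10]{GM}, and the idea of reaching a
compression through rotations and a weak limit comes from
\cite[Proposition 5.13]{GM}. The remark on supports is standard in
non-commutative ergodic theory; our point is that it applies here. Besides
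elementary von Neumann algebra theory we quote only Nelson's theorem
\cite[Theorem X.39]{RS}: a symmetric operator with a total set of analytic
vectors is essentially selfadjoint.

\section{Definitions and the Fock representation}\label{sec.def}

The definitions are those of \cite{GM}. Let $\mathcal{P}_2(n)$ be the set of
partitions of $\{1,\dots,n\}$ into pairs $(l,r)$ with $l<r$. Let $\bt$ be a
complex function on pair partitions, equal to $1$ on the empty partition and
on the single pair.

For a real Hilbert space $\h$, let $\mathcal{C}(\h_\C)$ be the free unital
$^*$-algebra on symbols $a^*(f)=a(f)^*$ depending linearly on $f\in\h_\C$.
It is spanned by the \emph{words over $\h$}, that is, the products
$w=a^{\sharp_1}(f_1)\dots a^{\sharp_n}(f_n)$ with $f_k\in\h$, where each
letter $a^{\sharp}$ is an annihilator $a$ or a creator $a^*$. Put
\begin{equation}\label{eq.fock}
\rho(w)=\sum_{\V}\bt(\V)\prod_{(l,r)\in\V}\br f_l,f_r\ke ,
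\end{equation}
the sum being over those $\V\in\mathcal{P}_2(n)$ in which every pair has an
annihilator at its left end and a creator at its right end.

\begin{definition}{\rm
The function $\bt$ is \emph{positive definite} if $\rho$ is positive for
every $\h$. It is \emph{multiplicative} if
$\bt(\V_1\cup\V_2)=\bt(\V_1)\bt(\V_2)$ whenever $\V_2$ is a pair partition of
an interval $\{k+1,\dots,l\}\subset\{1,\dots,n\}$ and $\V_1$ is one of its
complement.}
\end{definition}

From now on $\bt$ is positive definite. Let $\F(\h)$ be the GNS space of
$\rho$, with vacuum $\Omega$, and let $D(\h)$ be the span of the vectors
$w\Omega$. We also write $\rho(X)=\br\Omega,X\Omega\ke$ for operators $X$.
The \emph{fields} $\om(f)=a(f)+a^*(f)$, $f\in\h$, are symmetric, leave
$D(\h)$ invariant and have the moments (\ref{eq.moments}).

For an isometry $I:\h\to\h'$, let $I(w)$ be the word obtained by applying $I$
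to all vectors of $w$. As $\rho(I(w))=\rho(w)$, the rule
$w\Omega\mapsto I(w)\Omega$ defines an isometry $\F(I):\F(\h)\to\F(\h')$. It
fixes $\Omega$, satisfies $\F(I'I)=\F(I')\F(I)$, and is unitary if $I$ is
orthogonal, i.e.\ surjective. Every contraction $T:\h\to\h'$ can be written
as $T=J^*I$ with isometries $I,J$ into a common space: take
$If=(Tf,(\id-T^*T)^{1/2}f)$ and $Jg=(g,0)$ in $\h'\oplus\h$.

\begin{lemma}\label{lem.F}
The contraction $\F(T):=\F(J)^*\F(I)$ depends only on $T=J^*I$. If $T_n\to T$
weakly, then $\F(T_n)\to\F(T)$ weakly. If $\h'$ is infinite dimensional, then
$\F(S)\F(T)=\F(ST)$ for all contractions $T:\h\to\h'$ and $S:\h'\to\h''$.
\end{lemma}

\pf For words $v$ over $\h'$ and $w$ over $\h$ we have
\begin{equation}\label{eq.matrix}
\br v\Omega,\F(J)^*\F(I)w\Omega\ke=\rho(J(v)^*I(w)).
\end{equation}
Expand this by (\ref{eq.fock}). A pair inside one of the two words
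contributes a factor independent of $I$ and $J$. A pair joining a vector $g$
of $v$ to a vector $f$ of $w$ contributes $\br Jg,If\ke=\br g,Tf\ke$. Thus
(\ref{eq.matrix}) is a fixed polynomial in the numbers $\br g,Tf\ke$, which
proves the first two statements.

By definition, $\F(S)\F(T)=\F(ST)$ holds whenever $T$ is an isometry. Since a
word involves only finitely many vectors, we may therefore compose $T$ with
an inclusion and assume $\dim\h<\infty$. Choose isometries
$W_n:\h\to\h'\ominus T\h$ tending weakly to $0$. Then
$I_n=T+W_n(\id-T^*T)^{1/2}$ are isometries tending weakly to $T$, and we let
$n\to\infty$ in $\F(S)\F(I_n)=\F(SI_n)$.
\qed

\begin{proposition}\label{prop.sa}
If $\bt$ is multiplicative, then $|\bt|\leq1$ and every field is essentially
selfadjoint on $D(\h)$.
\end{proposition}

\pf To bound $\bt$ we work in an infinite dimensional space. Let $e$ be a
unit vector and $u$ a word. If all vectors of $u$ are orthogonal to $e$, then
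in $\rho(u^*a(e)a^*(e)u)$ the two middle letters must be paired with each
other, and multiplicativity removes this pair. Hence
\begin{equation}\label{eq.cre}
\|a^*(e)u\Omega\|=\|u\Omega\|.
\end{equation}
Suppose instead that one letter of $u$ is $a^*(e)$ and all its other vectors
are orthogonal to $e$. Form $u'$ by replacing $e$ with a unit vector $e'$
orthogonal to all vectors of $u$. In $\rho(u^*a^*(e)a(e)u)$ the vector $e$
occurs four times, and the first occurrence must be paired with the second.
So these two may be changed to $e'$, and (\ref{eq.cre}) gives
\[
\|a(e)u\Omega\|^2=\br a^*(e)a(e')u'\Omega,u\Omega\ke
\leq\|a(e')u'\Omega\|\,\|u\Omega\|=\|a(e)u\Omega\|\,\|u\Omega\|.
\]
Thus $\|a(e)u\Omega\|\leq\|u\Omega\|$. Given $\V$, choose orthonormal vectors
$(e_p)_{p\in\V}$ and let $w_\V$ be the word with $a(e_p)$ at the left end and
$a^*(e_p)$ at the right end of each pair $p$. As its letters are applied to
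$\Omega$ one by one, we are always in one of these two cases. Therefore
$|\bt(\V)|=|\rho(w_\V)|\leq\|w_\V\Omega\|\leq1$.

Now let $w$ be a word of length $k$. After scaling, $f$ and the vectors of
$w$ have norm at most $1$. Each pair partition contributes at most one term
to $\rho(w^*\om(f)^{2n}w)$, so
\[
\|\om(f)^nw\Omega\|^2\leq|\mathcal{P}_2(2n+2k)|\leq2^{n+k}(n+k)!\,.
\]
Hence $\sum_n\|\om(f)^nw\Omega\|/n!<\infty$, and Nelson's theorem applies.
\qed

To define von Neumann algebras one needs the following property:
\begin{itemize}
\item[(S)] for infinite dimensional $\h$, all fields are essentially
selfadjoint on $D(\h)$.
\end{itemize}
Assume (S), and denote the closures again by $\om(f)$. For infinite
dimensional $\h$, let $\M(\h)$ be the von Neumann algebra generated by their
spectral projections. Equivalently, it is the $\sigma$-weakly closed span of
the products of the unitaries $e^{i\om(f)}$. For an isometry $I$, the
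operator $\F(I)$ intertwines $\om(f)$ and $\om(If)$ on $D(\h)$. It then
intertwines their closures and their resolvents, so that
\begin{equation}\label{eq.inter}
\F(I)e^{i\om(f)}=e^{i\om(If)}\F(I).
\end{equation}
In particular $\F(O)\M(\h)\F(O)^*=\M(\h')$ for orthogonal $O:\h\to\h'$.
Write $\ell^2$ for the real space $\ell^2(\Z)$, and put, for any real Hilbert
space $\K$,
\[
\Gt(\K)=\{X\in\M(\K\oplus\ell^2):\
X\text{ commutes with }\F(\id\oplus O)\text{ for all }
O\in\mathcal{O}(\ell^2)\}.
\]

\begin{definition}\label{def.functor}{\rm
We say that a \emph{functor of second quantisation} exists for $\bt$ if (S)
holds and one can assign to the contractions $T:\K\to\K'$ unital completely
positive maps $\Gt(T):\Gt(\K)\to\Gt(\K')$, preserving $\rho$, such that:
\begin{itemize}
\item[i)] $\Gt(ST)=\Gt(S)\Gt(T)$;
\item[ii)] $\Gt(O)(X)=\F(O\oplus\id)X\F(O\oplus\id)^*$ for orthogonal
$O:\K\to\K'$;
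\item[iii)] $\Gt(T_n)(X)\to\Gt(T)(X)$ weakly whenever $T_n\to T$ weakly;
\item[iv)] $\Gt(\{0\})=\C$.
\end{itemize}}
\end{definition}

\section{The vacuum state}\label{sec.vacuum}

Throughout this section we assume (S). For an isometry $I$ we write
$E_I(X)=\F(I)^*X\F(I)$. This map is normal, unital and completely positive,
and it preserves $\rho$.

\begin{lemma}\label{lem.compress}
If $I:\h\to\h'$ is an isometry between infinite dimensional spaces, then
$E_I$ maps $\M(\h')$ into $\M(\h)$.
\end{lemma}

\pf By normality it suffices to consider $X=\prod_{k=1}^ne^{i\om(g_k)}$. Let
$L\subset\h$ be finite dimensional. Since $I(\h\ominus L)$ is infinite
dimensional, some $O\in\mathcal{O}(\h')$ fixes $IL$ pointwise and moves all
the $g_k$ into $I\h$, say $Og_k=If_k$. By (\ref{eq.inter}),
\[
X_L:=\F(I)^*\F(O)X\F(O)^*\F(I)=\prod_{k=1}^ne^{i\om(f_k)}\in\M(\h).
\]
For words $v,w$ over $L$, the unitary $\F(O)^*$ fixes $\F(I)v\Omega$ and
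$\F(I)w\Omega$, whence
$\br v\Omega,X_Lw\Omega\ke=\br v\Omega,E_I(X)w\Omega\ke$. So the unitaries
$X_L$ converge weakly to $E_I(X)$ as $L$ increases.
\qed

\begin{proposition}\label{prop.vacuum}
Suppose that $\Gt(\{0\})=\C$. Then
\begin{itemize}
\item[1)] $\Omega$ is separating for $\M(\h)$ for every infinite dimensional
$\h$;
\item[2)] $\bt$ is multiplicative.
\end{itemize}
\end{proposition}

\pf Let $X\in\Gt(\K)$ and let $I:\ell^2\to\K\oplus\ell^2$ be the inclusion.
The operator $E_I(X)$ lies in $\M(\ell^2)$ by Lemma \ref{lem.compress}. It
commutes with $\F(O)$ for all $O\in\mathcal{O}(\ell^2)$, because
$IO=(\id\oplus O)I$. Hence it is a scalar, necessarily $\rho(X)$. Regarding
$D(\ell^2)$ as a subspace of $D(\K\oplus\ell^2)$, we have shown that
\begin{equation}\label{eq.scalar}
\br\xi,X\eta\ke=\br\Omega,X\Omega\ke\,\br\xi,\eta\ke,
\qquad X\in\Gt(\K),\quad\xi,\eta\in D(\ell^2).
\end{equation}
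Both statements follow by a suitable choice of $X$.

1) Let $p\in\M(\h)$ be the support of the vacuum state, i.e.\ the projection
onto the closure of $\M(\h)'\Omega$. The unitaries $\F(O)$,
$O\in\mathcal{O}(\h)$, fix $\Omega$ and normalise $\M(\h)'$, so they commute
with $p$. Given a word $w$, write $\h=\K\oplus\ell^2$ with the vectors of $w$
in the second summand. Then $p\in\Gt(\K)$, and (\ref{eq.scalar}) gives
$\br w\Omega,pw\Omega\ke=\|w\Omega\|^2$, that is, $pw\Omega=w\Omega$. Hence
$p=\id$. So $\Omega$ is cyclic for the commutant, and therefore separating.

2) Let $\V_2$ be a pair partition of $\{k+1,\dots,l\}$ and $\V_1$ one of its
complement in $\{1,\dots,n\}$. Take $\K$ infinite dimensional. Choose unit
vectors $f_1,\dots,f_n$, equal when paired by $\V_1\cup\V_2$ and orthogonal
otherwise, with $f_j\in\K$ for $k<j\leq l$ and $f_j\in\ell^2$ for the other
$j$. Apply (\ref{eq.scalar}) to
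\[
X=\prod_{j=k+1}^{l}e^{is_j\om(f_j)},\qquad
\xi=\om(f_k)\dots\om(f_1)\Omega,\qquad
\eta=\om(f_{l+1})\dots\om(f_n)\Omega .
\]
Here $X\in\Gt(\K)$ by (\ref{eq.inter}). Differentiate both sides at $s_l=0$,
then at $s_{l-1}=0$, and so on. At each step the exponential being
differentiated acts on a vector of $D(\K\oplus\ell^2)$ and has only bounded
operators to its left, so this is legitimate. It shows that
(\ref{eq.scalar}) also holds for $X=\om(f_{k+1})\dots\om(f_l)$. By
(\ref{eq.moments}), this is the equation
$\bt(\V_1\cup\V_2)=\bt(\V_2)\bt(\V_1)$.
\qed

\section{Second Quantisation}\label{sec.sq}

We first quantise contractions between infinite dimensional spaces, and then
pass to fixed points.

\begin{proposition}\label{prop.M}
Assume (S) and $\Gt(\{0\})=\C$. For each contraction $T:\h\to\h'$ between
infinite dimensional spaces there is a unique map $\M(T):\M(\h)\to\M(\h')$
with
\begin{equation}\label{eq.M}
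\M(T)(X)\,\Omega=\F(T)X\Omega,\qquad X\in\M(\h).
\end{equation}
It is unital and completely positive, and it preserves $\rho$. Moreover
$\M(ST)=\M(S)\M(T)$, and $\M(T_n)(X)\to\M(T)(X)$ weakly if $T_n\to T$ weakly.
\end{proposition}

\pf Uniqueness holds because $\Omega$ is separating (Proposition
\ref{prop.vacuum}). For existence, write $T=J^*I$ with isometries $I,J$ into
a space $\h''$. Let $\mathcal{N}\subset\M(\h'')$ be the von Neumann algebra
generated by the $e^{i\om(If)}$, $f\in\h$. By (\ref{eq.inter}) the range of
$\F(I)$ is invariant under $\mathcal{N}$, so
\[
Y\F(I)=\F(I)E_I(Y),\qquad Y\in\mathcal{N}.
\]
Thus $E_I$ restricts to a normal $^*$-homomorphism on $\mathcal{N}$. It sends
$e^{i\om(If)}$ to $e^{i\om(f)}$, so its image is $\M(\h)$. It is injective,
since $Y\Omega=\F(I)E_I(Y)\Omega$ and $\Omega$ is separating. Its inverse
$\pi:\M(\h)\to\mathcal{N}$ is a $^*$-isomorphism with
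$\pi(X)\Omega=\F(I)X\Omega$. The map $\M(T):=E_J\circ\pi$ is unital,
completely positive and $\rho$-preserving. It takes values in $\M(\h')$ by
Lemma \ref{lem.compress}, and
\[
\M(T)(X)\,\Omega=\F(J)^*\pi(X)\Omega=\F(J)^*\F(I)X\Omega=\F(T)X\Omega .
\]

The composition law follows from uniqueness and Lemma \ref{lem.F}. Finally,
let $T_n\to T$ weakly and $Z\in\M(\h')'$. By Lemma \ref{lem.F},
\[
\M(T_n)(X)Z\Omega=Z\F(T_n)X\Omega\ \longrightarrow\
Z\F(T)X\Omega=\M(T)(X)Z\Omega
\]
weakly. The vectors $Z\Omega$ are dense and $\|\M(T_n)(X)\|\leq\|X\|$, which
proves the last statement.
\qed

\begin{theorem}[Gu\c t\u a and Maassen]\label{th.main}
For a positive definite function $\bt$ on pair partitions, a functor of
second quantisation exists if and only if $\bt$ is multiplicative and
$\Gt(\{0\})=\C$.
\end{theorem}

\pf If the functor exists, then (S) and $\Gt(\{0\})=\C$ hold by definition,
and $\bt$ is multiplicative by Proposition \ref{prop.vacuum}.

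Conversely, multiplicativity gives (S) by Proposition \ref{prop.sa}, so the
algebras are defined. If also $\Gt(\{0\})=\C$, then Proposition \ref{prop.M}
applies. By uniqueness, $\M(O)$ is conjugation by $\F(O)$ for orthogonal $O$.
Thus $\Gt(\K)$ consists of the common fixed points of the maps
$\M(\id\oplus O)$, $O\in\mathcal{O}(\ell^2)$. For a contraction $T:\K\to\K'$
we have $(T\oplus\id)(\id\oplus O)=(\id\oplus O)(T\oplus\id)$, so
$\M(T\oplus\id)$ maps $\Gt(\K)$ into $\Gt(\K')$. Let $\Gt(T)$ be this
restriction. It inherits from $\M$ all the properties required in Definition
\ref{def.functor}, apart from iv), which is our hypothesis.
\qed

The argument also tells us what the second condition means.

\begin{corollary}\label{cor.sep}
Let $\bt$ be positive definite and multiplicative. A functor of second
quantisation exists if and only if $\Omega$ is separating for $\M(\ell^2)$.
\end{corollary}

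\pf Necessity is contained in Proposition \ref{prop.vacuum}. Conversely, let
$X\in\Gt(\{0\})$ and let $U$ be the shift on $\ell^2$. Since $U^n\to0$
weakly, $X\Omega=\F(U^n)X\Omega$ implies $X\Omega=\F(0)X\Omega$. By
(\ref{eq.matrix}) and multiplicativity,
$\br v\Omega,\F(0)w\Omega\ke=\rho(v^*)\rho(w)$, so $\F(0)$ is the projection
onto $\C\Omega$. If $\Omega$ is separating, it follows that $X=\rho(X)\id$,
and Theorem \ref{th.main} applies.
\qed

\section{An Example}\label{sec.example}

The abstract of \cite{GM} mentions multiplicativity as the only condition for
the existence of the functor, whereas the theorem there has both conditions.
We show that the second one cannot be omitted. We use a case of the
$q_{jk}$-relations of \cite{BS94}, averaged over two colours as in
Gu\c t\u a's $q$-product (see \cite{Me}), and weak limits of the kind used in
\cite[Section 6]{GM}. That the vacuum of a twisted Fock space often fails to
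be separating is known from the work of R.~Correa da Silva and G.~Lechner
\cite{CL}.

Let $l(f)$ be the left creation operators and $N$ the number operator on the
full Fock space over $\h_\C$. On the tensor square of this space, with vacuum
$\Omega$, put $b_1^*(f)=l(f)\otimes\id$ and $b_2^*(f)=i^N\otimes l(f)$. The
adjoints $b_j(f)$ annihilate $\Omega$, and
\begin{equation}\label{eq.q}
b_j(f)b_k^*(g)=\delta_{jk}\br f,g\ke\id+q_{jk}\,b_k^*(g)b_j(f),
\qquad
(q_{jk})=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\end{equation}
Set $a(f)=(b_1(f)+b_2(f))/\sqrt2$. Moving annihilators to the right by
(\ref{eq.q}), one finds that the vacuum expectations of words are given by
(\ref{eq.fock}) with
\begin{equation}\label{eq.t}
\bt(\V)=2^{-|\V|}\sum_{c:\V\to\{1,2\}}\ \prod_{p,p'}q_{c(p')c(p)},
\end{equation}
where the product runs over the pairs $p=(l,r)$ and $p'=(l',r')$ of $\V$ with
$l<l'<r<r'$. This function is positive definite, since it comes from a vector
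state. It is multiplicative, since a pair inside an interval crosses no pair
of the complement.

\begin{proposition}
For the function (\ref{eq.t}), $\Omega$ is not separating for $\M(\ell^2)$.
Hence $\Gt(\{0\})\neq\C$, and there is no functor of second quantisation.
\end{proposition}

\pf Take $\h=\ell^2$ and let $\mathcal{R}$ be the von Neumann algebra
generated by the bounded fields $\om(f)$ on the tensor square. The space
$\F(\ell^2)$ is the cyclic subspace of $\Omega$ for the operators
$a^\sharp(f)$, and $\M(\ell^2)$ is the restriction of $\mathcal{R}$ to it.

Fix $f$ and an orthonormal sequence $(e_n)$ orthogonal to $f$. As
$b_j(e_n)\to0$ strongly, (\ref{eq.q}) gives the weak limits
\[
b_j(e_n)b_k^*(f)b_m^*(e_n)\to\delta_{jm}q_{jk}\,b_k^*(f),\qquad
b_j(e_n)b_k(f)b_m^*(e_n)\to\delta_{jm}\overline{q_{jk}}\,b_k(f).
\]
Triple products beginning with $b_j^*(e_n)$ or ending with $b_m(e_n)$ tend
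weakly to $0$. For $u(f)=b_1^*(f)+b_2(f)$ we obtain
\[
2\,\om(e_n)u(f)\om(e_n)\to-i\,u(f),\qquad
u(e_n)^*u(f)u(e_n)\to-i\,b_2(f).
\]
Now $u(f)+u(f)^*=\sqrt2\,\om(f)$ belongs to $\mathcal{R}$, and by the first
limit and its adjoint so does $u(f)-u(f)^*$. Thus $u(f)\in\mathcal{R}$ for
every $f$, and the second limit gives $b_2(f)\in\mathcal{R}$. But
$b_2(f)\Omega=0$, while $b_2(f)\om(f)\Omega=\|f\|^2\Omega/\sqrt2$. So for
$f\neq0$ the restriction of $b_2(f)$ is a nonzero element of $\M(\ell^2)$
that annihilates $\Omega$. The last sentence of the statement follows from
Proposition \ref{prop.vacuum}.
\qed

\end{document}
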